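# Crossover and finite-size cutoff of the burst distribution in the fiber bundle model

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study an equal load sharing bundle of $N$ fibers with a general threshold distribution, loaded in steps of size $\delta$. We prove an asymptotic formula for the mean number $D(k)$ of bursts of size $k$ in which $N$, $\delta$ and $k$ vary together. It covers all $\delta=O(N^{1/3})$ and all $k=O(N^{2/3})$ with $k\gg1+\delta$. The exponent $\xi$ of $D(k)$ passes from $-3$ to $-5/2$ along a universal curve, found in closed form. The value $-3$ holds for $\delta\ll k\ll\delta^2$ only, so an infinite bundle has tail exponent $-5/2$ for every fixed loading step. A fit near the largest well-sampled sizes depends on $\delta/N^{1/5}$. The finite-size cutoff is also universal and is expressed through Airy functions.**

PACS numbers: 46.50.+a, 62.20.Mk, 02.50.-r.

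### Introduction

The fiber bundle model (FBM) goes back to Peirce [1] and Daniels [2] and is a standard description of failure in disordered materials [3]. One of its main observables is the burst distribution $D(k)\sim k^{\xi}$.

For continuous loading, Hemmer and Hansen found $\xi=-5/2$ [4,5]. For loading in finite steps $\delta$, a calculation with the average force curve gives $\xi=-3$ [6,7]. Hemmer and Pradhan [7] expected the first asymptotic law for $\delta\ll1$ and the second for $\delta\gg1$. A recent survey [8] likewise assigns the two exponents to the two protocols.

Bezsudnov and Snarskii [9] followed the evolution of $\xi$ numerically for uniform thresholds. They found essentially no dependence on $N$. They attributed the evolution to a change in the step distribution, that is, the law of the burst at a single loading step, and left its analytical form open.

Several ingredients of a solution are known. A burst started by one fiber is a Poisson branching process [10]. A finite disturbance gives the generalized Poisson law [11] in related cascade models [12]. A kick $\delta$ introduces the size scale $\delta^2$ in mean-field interface models [13]. Near its maximum the bundle force behaves as Brownian motion with parabolic drift [14], a process solved in [15,16]. To our knowledge, neither the crossover function between $-3$ and $-5/2$ nor the finite-size cutoff function of $D(k)$ has been derived. We obtain both, starting from the finite bundle.

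Section 1 describes the model. In section 2 we find the step distribution and $D(k)$ for fixed $k$. Section 3 states the main result and gives the dependence of $\xi$ on $\delta$ and $N$. Section 4 proves the result by analyzing the step distributions of large bursts.

### 1. Fiber bundle model

The fibers have unit stiffness and independent thresholds $T_1,\dots,T_N>0$ with density $p$. Put

$$S(x)=\mathbb P(T_1>x),\qquad \sigma(x)=xS(x),\qquad h(x)=\frac{p(x)}{S(x)},\qquad a(x)=xh(x). \tag{1}$$

The mean force at elongation $x$ is $N\sigma(x)$, and $\sigma'=S(1-a)$. We assume the following.

- The function $\sigma$ has a unique global maximum $x_c$, with $\sigma'>0$ on $[0,x_c)$ and $\sigma''(x_c)<0$.
- The density $p$ is continuous on $[0,x_c]$ and is $C^2$ near $x_c$.
- The moment $\mathbb E T_1^4$ is finite.

Then $a(x_c)=1$. Define

$$\kappa=x_ca'(x_c)=2+\frac{x_cp'(x_c)}{p(x_c)}>0,\qquad N_*=\frac{NS(x_c)}{\kappa}. \tag{2}$$

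For uniform thresholds on $[0,1]$, $x_c=1/2$ and $N_*=N/4$.

Fix $0<\gamma<x_c/2$ so small that, within distance $2\gamma$ of $x_c$, $p$ is $C^2$ and $p$, $S$, $a'$ and $2+xp'/p$ are positive. Let $J=[x_c-\gamma,x_c+\gamma]$.

The loading step ($\Delta f$ in [9]) may depend on $N$ and satisfies $0<\delta\le C_0N^{1/3}$. Continuous loading corresponds to $\delta\to0$. Positive constants $c,C$ depend only on $p$, $\gamma$ and $C_0$.

Let $R(x)$ be the number of thresholds above $x$, and let $F(x)=xR(x)$. Under the load $m\delta$ the elongation and the number of intact fibers are

$$x_m=\inf\{x\ge0:F(x)\ge m\delta\},\qquad R_m=R(x_m). \tag{3}$$

The value $x_m=\infty$ means collapse. Otherwise $x_mR_m=m\delta$ almost surely. For $k\ge1$, $D(k)$ is the mean number of steps $m\ge0$ with $x_{m+1}<\infty$ and $R_m-R_{m+1}=k$.

Call a step *regular* if $x_m\le x_c+\gamma$ and $|R_m-NS(x_m)|\le N^{2/3}$. With probability $1-O(N^{-2})$, all steps with $x_m<\infty$ are regular.

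To see this, note that $\sup_x|R(x)-NS(x)|\le N^{2/3}$ except with probability at most $2e^{-2N^{1/3}}$, by the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [17]. Choose $b>x_c+\gamma$ with $\mathbb E[T_1;T_1>b]<\sigma(x_c)/4$. By the fourth moment inequality, $\sum_iT_i1_{T_i>b}\le N\sigma(x_c)/2$ except with probability $O(N^{-2})$. This sum bounds $F$ on $[b,\infty)$. On both events, $F(x)<F(x_c)$ for all $x\ge x_c+\gamma$ when $N$ is large, which proves the claim.

There are at most $N$ nonempty bursts. Hence

$$D(k)=\mathbb E\sum_{m\ \rm regular}q(k\,|\,x_m,R_m)+O(1/N), \tag{4}$$

where $q(k|x,R)$ is the probability of a burst of size $k$ from the state $(x,R)$.

### 2. Continuous and discrete loading

The event $(x_m,R_m)=(x,R)$ is determined by the thresholds not exceeding $x$. Given this event, the other $R$ thresholds are independent with density $p/S(x)$ on $(x,\infty)$. After the load is raised and $j$ further fibers have broken, the elongation is $y_j$, where

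$$y_j=\frac{xR+\delta}{R-j},\qquad y_{-1}=x,\qquad \pi_j=\frac{S(y_{j-1})-S(y_j)}{S(x)}. \tag{5}$$

Let $n_j$ count the thresholds in $(y_{j-1},y_j]$, and put $Y_j=n_0+\dots+n_j-j$. The burst has size $k$ exactly when $Y_j\ge1$ for $j<k$ and $Y_k=0$. Call such sequences admissible. The multinomial formula gives, for $k<R$,

$$q(k|x,R)=\frac{R!}{(R-k)!}\left(\frac{S(y_k)}{S(x)}\right)^{R-k}\sum_{\rm adm}\ \prod_{j=0}^k\frac{\pi_j^{n_j}}{n_j!}. \tag{6}$$

We use the classical cycle lemma. Let $n_0=i\ge1$, $n_1+\dots+n_k=k-i$ and $B_j=\sum_{l=1}^j(n_l-1)$. Exactly $i$ cyclic shifts of $(n_1,\dots,n_k)$ are admissible. They start at the first visits of $B$ to the levels $\min B,\dots,\min B+i-1$. Therefore

$$\sum_{\rm adm}\frac{\theta^{n_0}a^{k-n_0}}{\prod_j n_j!}=\sum_{i=1}^k\frac{\theta^i}{i!}\,\frac ik\,\frac{(ak)^{k-i}}{(k-i)!}=\frac{\theta(\theta+ak)^{k-1}}{k!}. \tag{7}$$

Let $k\ge1$ be fixed and $\delta$ bounded. Uniformly over regular states, $R\pi_0/\delta=h(x)+o(1)$ and $R\pi_j=a(x)+o(1)$ for $1\le j\le k$. Every term of (6) contains $\pi_0$, so $q=Q+o(\delta)$, where

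$$Q(k|x)=\frac{\theta(\theta+ak)^{k-1}}{k!}e^{-\theta-ak},\qquad \theta=\delta h(x),\quad a=a(x). \tag{8}$$

Thus the step distribution sought in [9] is the generalized Poisson law. For $x<x_c$ it has mean $\theta/(1-a)$ and variance $\theta/(1-a)^3$ [11]. For uniform thresholds the mean is $\delta/(1-2x)$, as in [9]. The ratio of variance to mean is $(1-a)^{-2}$ for every $\delta$, so a large loading step does not make the law Poisson.

To sum over steps, let $\nu(I)$ be $\delta$ times the mean number of regular steps with $x_m\in I$. Put $\bar F(x)=\sup_{y\le x}F(y)$. By (3), for $x\le x_c+\gamma$,

$$\nu([0,x])=\delta\,\mathbb E\big(\lfloor\bar F(x)/\delta\rfloor+1\big)+O(1/N). \tag{9}$$

Let $\hat x=\min(x,x_c)$. Our assumptions give $\sigma(\hat x)-\sigma(y)\ge c(\hat x-y)^2$ for $y\le x$.

Write $F=N\sigma+\sigma U$, where $U=R/S-N$. The process $U$ is a martingale with variance $N(1/S-1)$. Let $V(r)$ be the supremum of $|\sigma(y)U(y)-\sigma(\hat x)U(\hat x)|$ over $y\le x$ with $|y-\hat x|\le r$. Since $\sigma$ and $1/S$ are Lipschitz on $[0,x_c+\gamma]$, Doob's inequality gives

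$$\mathbb E V(r)^2\le CNr. \tag{10}$$

Split the distances above $r$ into dyadic ranges and use $(V-b)_+\le V^2/(4b)$:

$$\mathbb E\sup_{y\le x,\ |y-\hat x|>r}\big(F(y)-F(\hat x)\big)_+\le\sum_{i\ge0}\frac{\mathbb E V(2^{i+1}r)^2}{4cN(2^ir)^2}\le\frac Cr. \tag{11}$$

Taking $r=N^{-1/3}$ in (10) and (11), we obtain from (9)

$$\big|\nu([0,x])-N\sigma(\hat x)\big|\le CN^{1/3}. \tag{12}$$

In particular, $\nu/N$ converges weakly to $\sigma'(x)\,dx$ on $[0,x_c]$. For fixed $k$ and $\delta\to\delta_0\in[0,\infty)$, equations (4) and (8) now give

$$\lim_{N\to\infty}\frac{D(k)}N=\int_0^{x_c}p\,(1-a)\,\frac{(\delta_0h+ak)^{k-1}}{k!}\,e^{-\delta_0h-ak}\,dx. \tag{13}$$

At $\delta_0=0$ this is the formula of Hemmer and Hansen [4].

### 3. Burst distribution and its exponent

Now let $k$ depend on $N$, with

$$\delta\le C_0N^{1/3},\qquad k\le C_0N^{2/3},\qquad \frac{k}{1+\delta}\to\infty. \tag{14}$$

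The scaling variables are

$$z=\frac{\delta}{x_c\sqrt k},\qquad \eta=\frac{k^{3/2}}{N_*}. \tag{15}$$

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $W$ be standard Brownian motion.

Denote by $\tau_v$ the almost surely unique maximizer of $W(s)-vs-s^2/2$ over $s\ge0$. Denote by $\mathcal A_z$ the area under a Brownian path started at $z$ and conditioned to first reach $0$ at time $1$. For $z=0$ this path is the standard Brownian excursion. Put

$$w(v)=v+\mathbb E\tau_v,\qquad L(z,\eta)=\mathbb E e^{-\eta\mathcal A_z}. \tag{16}$$

**Theorem.** *Let $N\to\infty$ along any sequence satisfying (14).*

*(a) If $\eta\to0$, then, whatever the behavior of $z$,*

$$D(k)=(1+o(1))\,N_*k^{-5/2}\,G(z),\qquad G(z)=\varphi(z)+z\Phi(z). \tag{17}$$

*(b) If $z\to z_0\ge0$ and $\eta\to\eta_0>0$, then $D(k)=(1+o(1))N_*k^{-5/2}H(z_0,\eta_0)$, where*

$$H(z,\eta)=L(z,\eta)\,e^{-\eta^2/6}\int_{-\infty}^{\infty}\eta^{1/3}w(u\eta^{-1/3})\,\varphi(u-z)\,e^{u\eta/2}\,du. \tag{18}$$

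The proof is in section 4. The threshold distribution enters only through $x_c$ and $N_*$.

*Dependence on the loading step.* We have $G(0)=(2\pi)^{-1/2}$ and $G(z)\sim z$ as $z\to\infty$. For $1\ll k\ll N^{2/3}$, equation (17) therefore gives

$$D(k)\sim\begin{cases}N_*\,(\delta/x_c)\,k^{-3},&\delta\ll k\ll\delta^2,\\[2pt] N_*\,(2\pi)^{-1/2}\,k^{-5/2},&k\gg\delta^2.\end{cases} \tag{19}$$

These are the laws of [7] and [4], including their amplitudes. They are two parts of one distribution. For any fixed $\delta$, however large, the tail in an infinite bundle has exponent $-5/2$ and an amplitude independent of $\delta$.

The logarithmic slope of $k^{-5/2}G(z)$ as a function of $k$ is

$$\xi(z)=-\frac52-\frac12\,\frac{z\Phi(z)}{\varphi(z)+z\Phi(z)}. \tag{20}$$

Since $z\Phi/\varphi$ increases from $0$ to $\infty$, $\xi(z)$ decreases strictly from $-5/2$ to $-3$. It equals $-11/4$ at $z\approx0.51$, which for uniform thresholds means $k\approx16\delta^2$.

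*Dependence on the bundle size.* In [9] the exponent was fitted on $[k_1/20,k_1/2]$, where $k_1$ is the first size with a count of one. Apply this procedure to the mean histogram, defining $k_1$ by $N_*k_1^{-5/2}G(z_1)=1$ with $z_1=\delta/(x_c\sqrt{k_1})$. Then

$$z_1G(z_1)^{1/5}=\frac{\delta}{x_cN_*^{1/5}}. \tag{21}$$

The size $k_1$ is of order $\max(N^{2/5},(N\delta)^{1/3})$, so (17) holds uniformly in the window. Up to $o(1)$, the fitted slope is a weighted average of (20) over $\sqrt2z_1\le z\le\sqrt{20}z_1$.

It thus depends asymptotically on $\delta/N^{1/5}$ alone. It tends to $-5/2$ when this ratio is small and to $-3$ when it is large. The five decades of $N$ in [9] shift the transition by only one decade in $\delta$, which is consistent with the weak size dependence seen there.

*The functions $w$ and $L$.* Let $X(t)=W(t)-t^2/2$ for $t\in\mathbb R$, and $\bar X(t)=\sup_{s\le t}X(s)$. Looking backward from time $-v$ gives

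$$\mathbb E\bar X(-v)=r(v)-\frac{v^2}2,\qquad r(v)=\mathbb E\max_{s\ge0}\big(W(s)-vs-s^2/2\big).$$

The maximum is convex in $v$, with derivative $-\tau_v$. Hence $r'=-\mathbb E\tau_v$, this derivative is continuous, and

$$\frac{d}{dt}\mathbb E\bar X(t)=w(-t). \tag{22}$$

So $w\ge0$. The variable $\tau_v$ decreases with $v$. The function $w$ increases, because $v+\tau_v$ is distributed as the maximizer of $X$ on $[v,\infty)$. Together with $r(\infty)=0$, this yields

$$0\le w(v)-v_+\le w(0),\qquad \int_{-\infty}^\infty\big(w(v)-v_+\big)dv=\mathbb E\max X. \tag{23}$$

It is known that $\mathbb E\max X=0.996\ldots$ [18].

Let $P_\varepsilon(t)=\mathbb P(\sup_{s\ge t}X(s)-X(t)<\varepsilon)$. Theorem 3.1 and Corollary 3.2 of [16], after Brownian scaling, state that

$$\lim_{\varepsilon\to0}\frac{P_\varepsilon(t)}{\varepsilon}=K(t)=\frac{e^{t^3/6}}{2^{1/3}\pi}\int_{-\infty}^\infty\frac{e^{-it\lambda}\,d\lambda}{{\rm Ai}(i2^{1/3}\lambda)}, \tag{24}$$

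and that the maximizer of $X$ has density $K(t)K(-t)/2$.

Consider the levels in $(\bar X(t_1),\bar X(t_2)]$ that lie within $\varepsilon$ of $\max X$. Measure levels from $X(t_1)$ and apply the strong Markov property at their first passage times. By (22), their mean Lebesgue measure is $\int_{t_1}^{t_2}P_\varepsilon(t)w(-t)\,dt$.

Divided by $\varepsilon$, this mean tends to the probability that the maximizer lies in $(t_1,t_2]$. The limit passes under the integral because $P_\varepsilon$ increases with $t$. Thus $K(t)w(-t)=K(t)K(-t)/2$. Since $K$ is analytic and not identically zero,

$$w=K/2.$$

With $\beta=(2/\eta^2)^{1/3}$, the known transforms of the areas ([15, Theorem 2.1] for $z>0$, [19] for $z=0$) are

$$L(z,\eta)=\frac1{2\pi z\varphi(z)}\int_{-\infty}^\infty e^{i\lambda}\frac{{\rm Ai}(i\beta\lambda+(2\eta)^{1/3}z)}{{\rm Ai}(i\beta\lambda)}d\lambda,\qquad L(0,\eta)=\sqrt{2\pi}\,\eta\sum_{j\ge1}e^{-\alpha_j/\beta}. \tag{25}$$

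Here $-\alpha_j$ are the zeros of ${\rm Ai}$. This makes (18) explicit.

*Shape of the cutoff.* Substitute $w=v_++(w-v_+)$ in (18), and use (23) and $L=1+O(\eta)$. Dominated convergence gives

$$H(z,\eta)=G(z)+\varphi(z)\,(\mathbb E\max X)\,\eta^{2/3}+o(\eta^{2/3}),\qquad\eta\to0. \tag{26}$$

So the two parts of the theorem match, and the first effect of finite size is an excess of bursts.

Completing the square in (18) and using (23) and (25), we also find

$$H(0,\eta)\sim\sqrt{\pi/2}\;\eta^2\exp\!\Big(-\frac{\eta^2}{24}-\alpha_1(\eta^2/2)^{1/3}\Big),\qquad\eta\to\infty. \tag{27}$$

For uniform thresholds the leading factor is $\exp(-2k^3/(3N^2))$.

### 4. Step distributions of large bursts

We now prove the theorem. All estimates assume (14) and are uniform over regular states. Note that $\eta$ and $\eta z=k\delta/(x_cN_*)$ are bounded, and that both tend to zero in case (a). The error in (4) is negligible, because $Nk^{-5/2}\ge cN^{-2/3}$.

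*Steps far from $x_c$.* Put

$$\lambda_j=\ln\frac{S(y_{j-1})}{S(y_j)}=\int_{y_{j-1}}^{y_j}a(y)\frac{dy}y .$$

For $j\ge1$ we have $y_j/y_{j-1}=(R-j+1)/(R-j)$.

Let $x<x_c-\gamma$, and let $\bar a<1$ be the maximum of $a$ on $[0,x_c-\gamma/2]$. A burst of size $k$ needs one threshold in $(x,y_0]$ and $k-1$ others in $(x,y_k]$. We have

$$R\pi_0\le C\delta,\qquad R\sum_{j=0}^k\pi_j\le R\sum_{j=0}^k\lambda_j\le(\bar a+o(1))k.$$

A union bound and the binomial Chernoff bound give $q\le C\delta e^{-ck}$. By (12), these steps contribute at most $CNe^{-ck}=o(Nk^{-5/2})$. It remains to treat $x\in J$.

*Factorization.* Put $\rho=\pi_0/\pi_1$. Since $n_j=1+Y_j-Y_{j-1}$ for $j\ge1$ and $Y_k=0$,

$$\prod_{j=0}^k\pi_j^{n_j}=\rho^{n_0}\prod_{j=1}^k\pi_j\prod_{j=1}^{k-1}\left(\frac{\pi_j}{\pi_{j+1}}\right)^{Y_j}.$$

Insert this and $\pi_j=e^{-\lambda_0-\dots-\lambda_j}(e^{\lambda_j}-1)$ into (6). By (7) we get the exact identity

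$$q=\frac{\rho(\rho+k)^{k-1}}{k!}\,e^{-R\lambda_0}\,\Psi\,\prod_{j=1}^k(R-j+1)(e^{\lambda_j}-1)e^{-(R-j+1)\lambda_j}, \tag{28}$$

$$\Psi=\mathbb E_\rho\exp\Big(-\sum_{j=1}^{k-1}Y_j\ln\frac{\pi_{j+1}}{\pi_j}\Big). \tag{29}$$

Here $\mathbb E_\rho$ averages over admissible sequences with weights proportional to $\rho^{n_0}/\prod_jn_j!$.

From (5), for $j\ge1$,

$$(R-j+1)\lambda_j=a(y_j)+O(1/N),\qquad R\lambda_0=\delta h(x)+O(\delta^2/N),\qquad \rho=\frac\delta x\Big(1+O\Big(\frac{1+\delta}N\Big)\Big).$$

The resulting relative error in (28) is $O((k+(1+\delta)^2)/N)$. With $f=\ln a-a$, we obtain

$$q=\big(1+O(N^{-1/3})\big)\,Q(k|x)\,e^{\Gamma}\,\Psi,\qquad \Gamma=\sum_{j=1}^k\big(f(y_j)-f(x)\big). \tag{30}$$

We examine the three factors in the variable $u=a'(x_c)(x_c-x)\sqrt k$.

*The factor $Q$.* Put $\mu(x)=a(x)(1+\delta/(kx))$. Stirling's formula gives

$$Q(k|x)=\frac{\delta}{\delta+kx}\,\frac{1+O(1/k)}{\sqrt{2\pi k}}\,e^{-k(\mu-1-\ln\mu)}. \tag{31}$$

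On $J$ we have $\mu'=a'+o(1)\ge c$. Thus $\mu=1$ at a single point, at which $u=z_*=z(1+o(1))$. The exponent in (31) is at most $-c(u-z_*)^2$ throughout $J$.

Fix $A>0$ and call $|u-z_*|\le A$ the *central window*. In this window $x\to x_c$, and the exponent equals $-(u-z_*)^2/2+o(1)$.

*The factor $e^\Gamma$.* We have $f'(x_c)=0$ and $f''(x_c)=-a'(x_c)^2$. From $y_j-x=(\delta+jx)/(R-j)$,

$$\sum_{j=1}^k(y_j-x)\sim\frac{xk^2}{2R},\qquad \sum_{j=1}^k(y_j-x)^2\sim\frac{x^2k^3}{3R^2}.$$

Taylor's formula gives $|\Gamma|\le C(\eta|u|+\eta^2)\le C(1+|u-z_*|)$ on $J$. In the central window it gives

$$\Gamma=u\eta/2-\eta^2/6+o(1). \tag{32}$$

*The factor $\Psi$.* With $y=(xR+\delta)/r$ and $j\ge1$,

$$\pi_j=\frac{xR+\delta}{S(x)}\int_{R-j}^{R-j+1}\frac{p(y)}{r^2}\,dr,\qquad \frac d{dr}\ln\frac{p(y)}{r^2}=-\frac{2+yp'(y)/p(y)}r.$$

Hence $0\le\ln(\pi_{j+1}/\pi_j)\le C/N$ on $J$, and so $\Psi\le1$. In the central window, (2) gives

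$$\ln(\pi_{j+1}/\pi_j)=(1+o(1))\,\eta\,k^{-3/2}. \tag{33}$$

By the terms of (7), under $\mathbb E_\rho$ the variable $n_0-1$ is binomial with parameters $k-1$ and $\rho/(\rho+k)$. Given $n_0=i$, the sequence can be generated by placing $k-i$ balls uniformly in $k$ boxes and choosing uniformly among the $i$ admissible cyclic shifts. For the unshifted walk $B$,

$$\max_jY_j\le i+2\max_j|B_j+ij/k|.$$

By the DKW inequality the last maximum has mean at most $C\sqrt k$. Using $e^{-s}\ge1-s$ in (29),

$$1-\Psi\le Ck(\delta+\sqrt k)/N\le C\eta(1+z).$$

Thus $\Psi\to1$ in case (a).

In case (b), $n_0/\sqrt k\to z_0$ in probability in the central window. By Donsker's theorem, $B_{\lfloor kt\rfloor}/\sqrt k$ converges to a Brownian bridge from $0$ to $-z_0$.

The shift time, divided by $k$, converges jointly to the bridge's first passage time of an independently and uniformly chosen level in $[\min,\min+z_0]$. For $z_0>0$ this holds because the level is almost surely not the value of a local minimum. For $z_0=0$ it holds because the minimum is attained once.

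The bridge shifted cyclically at this time is Brownian motion conditioned to first reach $-z_0$ at time $1$ [20]. For $z_0=0$ it is the standard excursion [21]. Therefore $k^{-3/2}\sum_jY_j$ converges in law to $\mathcal A_{z_0}$, and (33) gives $\Psi\to L(z_0,\eta_0)$.

Collecting the three factors, we have on all of $J$

$$q\le C\delta k^{-3/2}e^{-c(u-z_*)^2}. \tag{34}$$

Uniformly in the central window,

$$q\sim\frac{\delta\,\varphi(u-z_*)}{x_ck^{3/2}}\times\begin{cases}1&\text{in case (a)},\\ L(z_0,\eta_0)\,e^{u\eta_0/2-\eta_0^2/6}&\text{in case (b)}.\end{cases} \tag{35}$$

*Number of steps near $x_c$.* Case (b) needs a refinement of (12). Put $x(t)=x_c(1+t/(\kappa N_*^{1/3}))$. We claim that

$$\frac{\nu\big((x(t_1),x(t_2)]\big)}{x_cN_*^{1/3}}\to\int_{t_1}^{t_2}w(-t)\,dt. \tag{36}$$

Let $X_N(t)=(F(x(t))-F(x_c))/(x_cN_*^{1/3})$. Condition on any values of $R(x_c)$ with $|R(x_c)-NS(x_c)|\le N^{3/5}$. This restriction holds with probability tending to one.

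The thresholds on the two sides of $x_c$ then form independent samples. The counts between $x_c$ and $x(t)$ are binomial processes with vanishing success probabilities and means asymptotic to $N_*^{2/3}|t|$. Centered and divided by $N_*^{1/3}$, they converge to independent Brownian motions. The conditional mean of $F(x(t))-F(x_c)$ is

$$N\big(\sigma(x(t))-\sigma(x_c)\big)+O(N^{3/5-1/3})=-x_cN_*^{1/3}\big(t^2/2+o(1)\big).$$

So $X_N$ converges to $X$ on compact intervals, and it is asymptotically independent of $R(x_c)$.

Let $\bar X_N(t)=\sup_{s\le t}X_N(s)$. By (10), the supremum restricted to $s\ge\min(t,0)-b$ is bounded in $L^2$. By (11), removing this restriction changes it by at most $C/b$ in $L^1$. Hence $\bar X_N(t)$ converges in law to $\bar X(t)$, is uniformly integrable, and remains asymptotically independent of $R(x_c)$.

Put $d=\delta/(x_cN_*^{1/3})$, and pass to a subsequence along which $d$ converges. Let $\omega_N$ be the fractional part of $x_cR(x_c)/\delta$. By (9), the left side of (36) is

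$$d\;\mathbb E\Big(\lfloor\omega_N+\bar X_N(t_2)/d\rfloor-\lfloor\omega_N+\bar X_N(t_1)/d\rfloor\Big)+o(1).$$

If $d\to0$, the rounding is negligible. Otherwise $\delta$ is of order $N^{1/3}$. Since $R(x_c)$ is binomial, for each integer $l\ne0$ and large $N$,

$$|\mathbb E e^{2\pi il\omega_N}|\le e^{-cN/\delta^2}\to0.$$

So $\omega_N$ converges to a uniform variable $\omega$ independent of $X$, and $\mathbb E\lfloor\omega+y\rfloor=y$ for every real $y$. In both cases the limit is $\mathbb E\bar X(t_2)-\mathbb E\bar X(t_1)$. By (22) this proves (36).

*Summation over steps.* Let $\tilde\nu$ be the measure $k\nu/(x_cN_*)$ on $J$, written in the variable $u$. By (12), $\tilde\nu([u,u+1])\le C(1+|u|)$. With (34), the steps in $J$ outside the central window therefore contribute at most

$$CN_*k^{-5/2}(1+z)e^{-cA^2}. \tag{37}$$

In the central window, (12) and $\sigma'=S(1-a)$ give, uniformly in $u_1<u_2$,

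$$\tilde\nu([u_1,u_2])=(1+o(1))\int_{u_1}^{u_2}u_+\,du+O(\eta^{2/3}). \tag{38}$$

In case (a), insert (35) into (4) and integrate by parts using (38). The central window contributes

$$N_*k^{-5/2}\Big(\int_{|u-z_*|\le A}u_+\varphi(u-z_*)\,du+o(1+z)\Big).$$

The integral over the whole line equals $G(z_*)$. Also $|G(z_*)-G(z)|\le|z_*-z|=o(z)$ and $G(z)\ge c(1+z)$. Letting $N\to\infty$ and then $A\to\infty$ proves (17).

In case (b), $u=-t\eta^{1/3}$ at the point $x(t)$. By (36), $\tilde\nu$ converges on bounded intervals to $\eta_0^{1/3}w(u\eta_0^{-1/3})\,du$. Equations (4), (35) and (37) then give (18). This completes the proof.

### Conclusion

Continuous and discrete loading share one family of step distributions, given by (8), and one burst distribution, given by (13), (17) and (18). The exponents $-3$ and $-5/2$ describe the sizes below and above $k\sim\delta^2$, and equation (20) gives the whole evolution between them. For growing $\delta$, both power laws are present when $\delta\ll N^{1/3}$. At $\delta\sim N^{1/3}$ the crossover merges with the finite-size cutoff, and (18) describes the two together.

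A fitted exponent depends on the fitting window and, through it, on the bundle size. For the window of [9], applied to the mean histogram, the transition lies at $\delta\sim N^{1/5}$.

The results are asymptotic and concern mean burst counts. We have not estimated the rate of convergence or treated steps $\delta\gg N^{1/3}$, for which the range $\delta^2\ll k\ll N^{2/3}$ is empty.
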